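\documentclass[12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem*{Theo}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem{Le}{Lemma}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\NN}{\mathcal{N}}

\begin{document}

\title{On sets of integers with small pairwise least common multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Erdős asked for the largest size of a set of positive integers whose
  pairwise least common multiples are at most $N$. The answer is known
  to be $\sqrt{9N/8}$ up to an error $O(\sqrt{N/\log N}\log\log N)$.
  We show that the error is $O(\log^* N)$, where $\log^*$ is the
  iterated logarithm. This order is best possible. We also show that
  Erdős's construction is optimal for a positive proportion of the
  integers $N$.
\end{abstract}

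\section{Introduction}

A set $A$ of positive integers is \textit{$N$-admissible} if
$\lcm(a,b)\leq N$ for all $a,b\in A$. Let $g(N)$ be the largest size
of such a set, and call an $N$-admissible set of size $g(N)$
\textit{optimal}. Writing $X=\sqrt{N/2}$, a natural candidate is
\[
  B=B(N)=\{n : 1\leq n\leq X\}\cup\{2n : 1\leq n\leq X\}.
\]
It is $N$-admissible and has $\sqrt{9N/8}+O(1)$ elements. We study the
remainder
\[
  R(N)=g(N)-|B(N)|\geq 0.
\]

The problem of determining $g(N)$ was posed by Erdős in 1951, and he
asked whether $B(N)$ is optimal; see \cite{Erdos51,Erdos65},
\cite[B26]{Guy} and \cite{Bloom}. Choi \cite{Choi1,Choi2} lowered the
easy upper bound $2\sqrt N+O(1)$ to $1.638\sqrt N$ and then to
$1.43\sqrt N$, for large $N$. The main term was found by Chen
\cite{Chen}, who proved that optimal sets $A$ satisfy
\begin{equation}\label{eq:chen}
  |A\setminus B(N)|=o(\sqrt N)\qquad (N\to\infty).
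\end{equation}
To our knowledge, the best upper bound so far is that of Dai and Chen
\cite{DaiChen}:
\begin{equation}\label{eq:daichen}
  R(N)\ll \sqrt{\frac{N}{\log N}}\,\log\log N .
\end{equation}

The remainder does not always vanish. For $N=20000$ we have $X=100$
and $|B|=150$. If we remove $200$ from $B$ and insert $101$ and $202$,
the largest new least common multiple is $19998$, so $g(20000)\geq151$.

In fact $R$ is unbounded. Let $\log^*N$ be the number of times the
logarithm must be applied to $N$ to reach a number $\leq1$. Chen and
Dai \cite{ChenDai} showed that
\begin{equation}\label{eq:lower}
  R(N)\geq\log^*N-O(1)\quad\text{for infinitely many }N.
\end{equation}

We close the gap between \eqref{eq:daichen} and \eqref{eq:lower}: it
is the lower bound that has the right order.

\begin{Theo}
  \begin{enumerate}[label=(\roman*)]
  \item For $N\geq3$ we have $R(N)\leq 2\log^*N+O(1)$. In particular
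    \[
      g(N)=\sqrt{9N/8}+O(\log^*N).
    \]
  \item If $N\geq3$ and $A$ is optimal, the symmetric difference of
    $A$ and $B(N)$ has $O(\log^*N)$ elements. Each of them is within
    $O((\log N)^2\log^*N)$ of $\sqrt{N/2}$ or of $\sqrt{2N}$.
  \item For every $k\geq0$, the set of $N$ with $R(N)=k$ has a natural
    density $\delta_k$. We have $\sum_k\delta_k=1$ and
    $0<\delta_0\leq\frac14$, and $\delta_k>0$ for infinitely many $k$.
  \end{enumerate}
\end{Theo}

Thus $\limsup R(N)/\log^*N$ lies between $1$ and $2$. We do not
determine its value.

The proof isolates the few integers that can be profitably added to
$B$. The \textit{offset} of an integer $m>X$ is the real number
$i=m-X$. For $0<\eta\leq1$, we call $m$ \textit{$\eta$-saturated} if
$[i,2i]$ contains a closed interval of length $\eta i$ in which no
integer is coprime to $m$. Put $\eta_0=1/4000$, and let $r(N)$ be the
number of $\eta_0$-saturated integers in $(X,2X]$. The Theorem is
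deduced from the next statement.

\begin{Prop}
  There are constants $N_0$ and $C$ such that, if $N\geq N_0$ and $A$
  is optimal, then
  \begin{equation}\label{eq:prop}
    |A\setminus B|\leq\frac{19}{20}\,|B\setminus A|+2r(N)+C.
  \end{equation}
  Moreover the odd elements of $A$ are at most $1.001X$, and the even
  ones are at most $2.002X$.
\end{Prop}

Inequality \eqref{eq:prop} comes from a comparison, at every scale, of
what $A$ gains in a short interval above $X$ with what it loses in a
short interval below $X$. This is a Hall-type inequality for coprime
pairs, in the spirit of the work on coprime mappings by Pomerance and
Selfridge \cite{PS} and by Bohman and Peng \cite{BP}. It can only fail
at a saturated integer. Such an integer is divisible by many
consecutive primes, by an elementary instance of the principle studied
in \cite{GKM}. The difference of two saturated integers is then
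divisible by many primes too, so their offsets grow like a tower of
exponentials, as they do in the example of \cite{ChenDai}.

Chen's theorem \eqref{eq:chen} is used once, to exclude elements that
are far from $B$.

\section{Notations}

We reserve $p$ and $q$ for primes, and write $P(z)=\prod_{p\leq z}p$.
Implied constants are absolute unless a subscript says otherwise.
Besides $X=\sqrt{N/2}$, we use
\[
  M=\lfloor X\rfloor+1,\qquad \theta=M-X\in(0,1].
\]
For $z\geq1$, let $\NN_z$ be the set of $N$ such that $P(z)$ divides
$M$. A given value of $M$, with $\theta$ in a given subinterval of
$(0,1]$ of length $t$, is attained by $4Mt+O(1)$ integers $N$. Hence
$(M \bmod Q,\theta)$ is equidistributed for every fixed $Q$, and
$\NN_z$ has density $1/P(z)$.

The \textit{core} of a positive integer $a$ is $a$ if $a$ is odd, and
$a/2$ if $a$ is even. An odd $m$ is the core of exactly two integers,
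$m$ and $2m$, and an even $m$ is the core of $2m$ only. The set $B$
consists of the integers with core $\leq X$. Two integers
\textit{conflict} if their least common multiple exceeds $N$. Given an
$N$-admissible set $A$, we put
\[
  S=A\setminus B,\qquad L=B\setminus A,
\]
and we call $m>X$ \textit{occupied} if it is the core of an element of
$A$.

For $0<u\leq X/1000$ we define three intervals:
\begin{gather*}
  I(u)=[X+u,\ X+1.02u),\qquad J(u)=[X-0.999u,\ X-0.978u],\\
  D(u)=[1.998u,\ 1.999u].
\end{gather*}
Let $s(u)$ be the number of elements of $S$ with core in $I(u)$, and
$\ell(u)$ the number of elements of $L$ with core in $J(u)$.

Apart from \eqref{eq:chen} and the prime number theorem, we use the
following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:brun} If $H$ is large and $2\leq z\leq(\log H)^3$, every
  interval of length $H$ contains $\gg H/\log z$ integers coprime to
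  $P(z)$ (Brun's sieve; see \cite[Theorem~2.5]{HR}).
\item\label{F:iw} There is a constant $C_0$ such that, for $m\geq2$,
  every interval of length $C_0(\log m)^2$ contains an integer coprime
  to $m$ (Iwaniec \cite{Iwaniec}).
\item\label{F:phi} The classical estimates
  $\varphi(m)/m\gg1/\log\log(3m)$, $2^{\omega(m)}\ll m^{1/4}$ and
  $\sum_{m\leq Y}(m/\varphi(m))^4\ll Y$ hold, where $\omega(m)$ is the
  number of prime divisors of $m$.
\end{enumerate}

\section{Lemmas}

\begin{Le}\label{le:conflict}
  \begin{enumerate}[label=(\roman*)]
  \item Let $a,b$ have cores $m,n$. If $a,b$ are not both odd,
    $\gcd(m,n)=1$ and $mn>X^2$, then $a$ and $b$ conflict. The
    converse holds when $mn\leq2X^2$.
  \item Let $0<u\leq X/1000$, and let $m\in I(u)$ and $d\in D(u)$ be
    integers. Then $m-d\in J(u)$ and $m(m-d)>X^2$.
  \item If $A$ is $N$-admissible and $m\in I(u)$ is occupied, then
    \begin{equation}\label{eq:single}
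      \ell(u)\geq\#\{d\in D(u):\gcd(d,m)=1\}.
    \end{equation}
  \end{enumerate}
\end{Le}

\begin{proof}
  (i) The least common multiple of $a$ and $b$ is $mn/\gcd(m,n)$ if
  both are odd, and $2mn/\gcd(m,n)$ otherwise. Compare with $N=2X^2$.

  (ii) The first claim is immediate. For the second,
  \[
    m(m-d)\geq(X+u)(X-0.999u)=X^2+0.001uX-0.999u^2>X^2.
  \]

  (iii) For each $d$ counted in \eqref{eq:single}, the element
  $2(m-d)$ of $B$ conflicts with an element of $A$, by (i) and (ii).
  So it lies in $L$.
\end{proof}

\begin{Le}\label{le:window}
  There is a constant $u_0$ with the following property. Let $A$ be
  $N$-admissible and $u_0\leq u\leq X/1000$. Then
  \begin{equation}\label{eq:window}
    \ell(u)\geq\tfrac87\,s(u),
  \end{equation}
  except possibly when $I(u)$ contains exactly one occupied integer
  $m$, and $D(u)$ contains at most two integers coprime to $m$.
\end{Le}

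\begin{proof}
  Let $k$ be the number of occupied integers in $I(u)$, so that
  $k\leq s(u)\leq2k$. If $k=0$ there is nothing to prove. If $k=1$ and
  we are not in the excepted case, \eqref{eq:single} gives
  $\ell(u)\geq3$, which suffices. For $k\geq2$ we distinguish three
  ranges, using a small absolute constant $\varepsilon>0$ that is
  fixed in the second one. We repeatedly use that, for $p\leq2u$, each
  of $I(u)$ and $D(u)$ contains at most $u/p+1\leq3u/p$ multiples of
  $p$.

  \medskip\noindent\textit{First range: $2\leq k\leq u/(10^4\log u)$.}
  For large $u$, the interval $D(u)$ contains at least
  $8u/(10^4\log u)\geq8k$ primes. Take two occupied integers of
  $I(u)$. Their difference is smaller than these primes, so none of
  the primes divides both. One of the two integers is therefore
  coprime to at least $4k$ of the primes, and \eqref{eq:single} gives
  $\ell(u)\geq4k\geq2s(u)$.

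  \medskip\noindent\textit{Second range:
    $u/(10^4\log u)<k\leq\varepsilon u$.}
  Put $w=u/k$ and $z=\lceil w^2\rceil\ll(\log u)^2$. By \ref{F:brun},
  $D(u)$ contains at least $c_1u/\log z$ integers coprime to $P(z)$,
  where $c_1>0$ is absolute. The number of pairs of integers
  $(m,d)\in I(u)\times D(u)$ with a common prime factor $>z$ is at
  most
  \[
    \sum_{z<p\leq2u}\frac{9u^2}{p^2}\leq\frac{9u^2}{z}\leq9k^2.
  \]
  So some occupied $m$ belongs to at most $9k$ of these pairs, and
  \eqref{eq:single} gives
  \[
    \ell(u)\geq\Big(\frac{c_1w}{\log(2w^2)}-9\Big)k.
  \]
  Since $w\geq1/\varepsilon$, we can fix $\varepsilon$ so that this is
  at least $4k\geq2s(u)$.

  \medskip\noindent\textit{Third range: $k>\varepsilon u$.}
  Now let $z=\lceil4\cdot10^6/\varepsilon\rceil$ and $P=P(z)$, both
  constants. Consider the multiples $d$ of $P$ such that $d+1$, $d+2$
  and $d+4$ lie in $D(u)$. For large $u$ there are at least
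  $u/(2000P)$ of them. Call an integer $m\in I(u)$ \textit{bad} for
  $d$ if some prime $p>z$ divides both $m$ and one of $d+1,d+2,d+4$.
  The number of bad pairs $(m,d)$ is at most
  \[
    3\sum_{z<p\leq2u}\frac{3u}{p}\Big(\frac{u}{Pp}+1\Big)
    \leq\frac{9u^2}{Pz}+O(u\log\log u).
  \]
  We may therefore fix a $d$ for which the number of bad $m$ is at
  most
  \[
    18000u/z+O(P\log\log u)\leq\varepsilon u/200.
  \]
  The bad integers are the cores of at most
  $\varepsilon u/100\leq s(u)/100$ elements of $S$.

  If $m\in I(u)$ is not bad, it is coprime to $d+1$, because $P\mid d$.
  If it is also odd, it is coprime to $d+2$ and $d+4$ as well. Among
  the integers $m\in I(u)$ that are not bad, let
  \begin{itemize}
  \item $\alpha$ count the even $m$ with $2m\in A$;
  \item $\beta$ count the odd $m$ with $2m\in A$;
  \item $\gamma$ count the odd $m$ with $m\in A$.
  \end{itemize}
  Then $\alpha+\beta+\gamma\geq0.99\,s(u)$. Similarly, write
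  $\ell(u)=\ell_0+\ell_1+\ell_2$, where among the integers $n\in J(u)$
  \begin{itemize}
  \item $\ell_0$ counts the even $n$ with $2n\in L$;
  \item $\ell_1$ counts the odd $n$ with $2n\in L$;
  \item $\ell_2$ counts the odd $n$ with $n\in L$.
  \end{itemize}

  We apply Lemma~\ref{le:conflict}~(i) and (ii), recalling that $d$ is
  even. If $m$ is counted by $\alpha$, then $n=m-d-1$ is odd and both
  $n$ and $2n$ lie in $L$. Hence $\ell_1\geq\alpha$ and
  $\ell_2\geq\alpha$. If $m$ is counted by $\gamma$, then $2(m-d-1)$
  and $2(m-d-2)$ lie in $L$. Hence $\ell_0\geq\gamma$ and
  $\ell_1\geq\gamma$. If $m$ is counted by $\beta$, then the odd
  integers $m-d-2$ and $m-d-4$ lie in $L$. Two integers counted by
  $\beta$ cannot differ by $2$, for they would be coprime and their
  doubles would conflict. Hence $\ell_2\geq2\beta$. Altogether
  \[
    \ell(u)\geq\gamma+\Big(\frac45\alpha+\frac15\gamma\Big)
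    +\Big(\frac25\alpha+\frac35\cdot2\beta\Big)
    =\frac65(\alpha+\beta+\gamma)\geq\frac87\,s(u).\qedhere
  \]
\end{proof}

\begin{Le}\label{le:sat}
  \begin{enumerate}[label=(\roman*)]
  \item Let $0<\eta\leq1$ and $c=\eta/10$. For $y\geq2$ and $j=1,2,3$,
    let $Q_j(y)$ be the product of the primes in the interval
    \[
      K_j=\big((1+(2j-2)c)y,\ (1+(2j-1)c)y\big].
    \]
    Let $m$ be $\eta$-saturated, with offset $i$ large enough in terms
    of $\eta$. Then, whenever $2\leq y\leq\exp((\log i)^{1/3})$, at
    least two of $Q_1(y),Q_2(y),Q_3(y)$ divide $m$.
  \item We have $r(N)\leq\log^*N+O(1)$.
  \end{enumerate}
\end{Le}

\begin{proof}
  (i) Otherwise there are primes $p<q$ that do not divide $m$ and lie
  in two different intervals $K_j$. They satisfy $p\leq2y$ and
  \[
    1+c/2\leq q/p\leq1+5c=1+\eta/2.
  \]
  Let $h$ be the largest integer with $p^h\leq i$. For large $i$ we
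  have $h\geq\frac12(\log i)^{2/3}$, so that
  $(1+c/2)^h\geq4y\geq2p$. It follows that $q^h\geq2p^{h+1}>2i$. The
  geometric progression
  \[
    p^h,\ p^{h-1}q,\ \dots,\ q^h
  \]
  thus starts at or below $i$ and ends above $2i$. Let
  $[x,x+\eta i]\subset[i,2i]$. The first term of the progression that
  is $\geq x$ is at most $(1+\eta/2)x\leq x+\eta i$, and it is coprime
  to $m$. So $m$ is not $\eta$-saturated, a contradiction.

  (ii) Let $m<m'$ be $\eta_0$-saturated, with offsets $i<i'$ and with
  $i$ larger than a suitable constant. Apply (i) to both, with the
  same $y=\exp((\log i)^{1/3})$. Some $Q_j(y)$ divides both $m$ and
  $m'$, hence it divides $m'-m<i'$. The prime number theorem gives
  $\log Q_j(y)\sim cy$, so $\log i'\geq cy/2$ and
  \[
    \log\log i'\geq\tfrac12(\log i)^{1/3}.
  \]
  Put $v=\frac14\log\log i$ and $v'=\frac14\log\log i'$. As $i$ is
  large, we have $v\geq1$ and $v'\geq\frac18e^{4v/3}\geq e^v$. All
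  offsets counted by $r(N)$ are at most $N$, so at most $\log^*N+1$ of
  them exceed the constant above.
\end{proof}

\begin{Le}\label{le:rare}
  Let $0<\eta\leq1$, and let $T$ be large enough in terms of $\eta$.
  Let $Z(\eta,T)$ be the set of $N$ for which some integer in
  $[M+T,2X]$ is $\eta$-saturated. For every $z\geq1$, the set
  $Z(\eta,T)\cap\NN_z$ has relative upper density $O(1/T)$ in $\NN_z$,
  uniformly in $z$ and $\eta$.
\end{Le}

\begin{proof}
  Let $N\leq x$ lie in $\NN_z$, and let $M+a\leq2X$ be
  $\eta$-saturated with $a\geq T$. Its offset lies in $(a,a+1]$, and
  \ref{F:iw} gives $a\ll_\eta(\log x)^2$. Apply Lemma~\ref{le:sat}~(i)
  with $y=(4/c)\log a$. Then $a^3\leq Q_j(y)\leq a^5$ for each $j$,
  and one of these three products divides $M+a$. For that $j$, the
  integer $\gcd(Q_j(y),P(z))$ divides both $M+a$ and $M$, so it is at
  most $a$. Consequently
  \[
    Q'=Q_j(y)/\gcd(Q_j(y),P(z))
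  \]
  is coprime to $P(z)$, divides $M+a$, and satisfies
  $a^2\leq Q'\ll_\eta(\log x)^{10}$.

  For given $a$ and $j$, this confines $M$ to one class modulo
  $Q'P(z)$. If $x$ is large in terms of $\eta$ and $z$, there are
  $O(x/(a^2P(z)))$ such $N\leq x$. We sum over $j$ and over $a\geq T$.
\end{proof}

The last lemma is a version of the construction of Chen and Dai
\cite{ChenDai}. It proves \eqref{eq:lower}.

\begin{Le}\label{le:constr}
  For every $k\geq1$, we have $R(N)\geq k$ for all $N$ in a set of
  positive density. This set contains an $N$ with $\log^*N\leq k+2$.
\end{Le}

\begin{proof}
  Let $i_1=2$ and $i_{t+1}=i_t+P(2i_t)$. Suppose that
  $X_0=\lfloor X\rfloor$ satisfies $X_0\geq3i_k$ and
  $X_0\equiv-i_k\pmod{P(2i_k)}$. For $1\leq t\leq k$, the integer
  $m_t=X_0+i_t$ is at most $\frac43X$ and is divisible by $P(2i_t)$.

  We claim that $B\cup\{2m_1,\dots,2m_k\}$ is $N$-admissible. By
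  Lemma~\ref{le:conflict}~(i), we only need to examine pairs of cores
  with product $>X^2$. The $m_t$ are all even, so no two of them are
  coprime. If $n\leq X_0$ and $m_tn>X^2$, then $n>X_0-i_t$, so
  $2\leq m_t-n<2i_t$. Any prime factor of $m_t-n$ then divides $m_t$,
  and hence $n$. This proves the claim.

  Finally, $P(z)\leq4^z$ gives $7i_{t+1}\leq e^{7i_t}$, and the least
  $N$ as above is at most $2(3i_k+16^{i_k})^2\leq e^{7i_k}$. Thus
  $\log^*N\leq k+\log^*14=k+2$.
\end{proof}

\section{Proof of the Proposition}

Let $A$ be optimal, so that $|L|\leq|S|$. Call an element of $S$
\textit{near} if its core is at most $1.001X$, and \textit{far}
otherwise.

\subsubsection*{Near elements}

Let $S'$ be the set of elements of $S$ whose core has offset in
$[1.02u_0,X/1000]$ and is not $\eta_0$-saturated. Let $s'(u)$ be the
number of elements of $S'$ with core in $I(u)$. We claim that
\begin{equation}\label{eq:sprime}
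  s'(u)\leq\tfrac78\,\ell(u)\qquad(u_0\leq u\leq X/1000).
\end{equation}
This follows from \eqref{eq:window} unless we are in the excepted case
of Lemma~\ref{le:window}. In that case the only occupied $m\in I(u)$
has an offset $i\in[u,1.02u)$. The interval $D(u)$ is contained in
$[i,2i]$ and is longer than $i/1020$, so it contains three disjoint
closed intervals of length $\eta_0i$. One of them has no integer
coprime to $m$. Hence $m$ is $\eta_0$-saturated and $s'(u)=0$.

Integrate \eqref{eq:sprime} against $du/u$. An element of $S'$ whose
core has offset $i$ is counted exactly when $i/1.02<u\leq i$. An
element of $L$ with core $X-j$ is counted only when
$j/0.999\leq u\leq j/0.978$. Therefore
\[
  |S'|\leq\frac78\cdot\frac{\log(999/978)}{\log1.02}\,|L|
  \leq\frac{19}{20}\,|L|,
\]
the middle constant being $0.938\ldots$. Each integer is the core of
at most two elements, so for an absolute constant $C$,
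\begin{equation}\label{eq:near}
  \#\{\text{near elements}\}\leq\tfrac{19}{20}|L|+2r(N)+C.
\end{equation}

\subsubsection*{Far elements}

It remains to show that there is no far element when $N$ is large.
Suppose there is one, and put $\lambda=|L|/X$. By \eqref{eq:chen} and
$|L|\leq|S|$, we have $\lambda=o(1)$.

Let $m$ be the core of any far element, so that $1.001X<m\leq N$. For
every $n\in[X/1.001,X]$ coprime to $m$, Lemma~\ref{le:conflict}~(i)
shows that $2n\in L$. By inclusion--exclusion and \ref{F:phi}, for
large $N$,
\begin{equation}\label{eq:far}
  |L|\geq\frac{X}{1001}\,\frac{\varphi(m)}{m}-2^{\omega(m)}
  \geq\frac{X}{2000}\,\frac{\varphi(m)}{m}\gg\frac{X}{\log\log N}.
\end{equation}
In particular $m/\varphi(m)\geq1/(2000\lambda)$. Put $Y=X/\lambda^2$.
By \ref{F:phi}, the number of integers $m\leq Y$ with this property is
$O(\lambda^4Y)=O(\lambda|L|)$.

For larger cores we use Erdős's spacing argument. If $a<b$ lie in $A$,
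then $1/a-1/b\geq1/\lcm(a,b)\geq1/N$. So $A$ has at most
$N/Y+1=2\lambda|L|+1$ elements exceeding $Y$.

The number of far elements is thus $O(\lambda|L|+1)$. Together with
\eqref{eq:near} and Lemma~\ref{le:sat}~(ii), this gives
\[
  |L|\leq|S|\leq\Big(\frac{19}{20}+o(1)\Big)|L|+2\log^*N+O(1),
\]
which contradicts \eqref{eq:far} for large $N$. So all elements of $S$
are near, and \eqref{eq:near} is \eqref{eq:prop}. \qed

\section{Proof of the Theorem}

We may assume $N\geq N_0$. Let $A$ be optimal. By the Proposition,
\begin{equation}\label{eq:main}
  0\leq R(N)=|S|-|L|\leq2r(N)+C-\tfrac1{20}|L|.
\end{equation}

\subsubsection*{Parts (i) and (ii)}

Part (i) follows from \eqref{eq:main} and Lemma~\ref{le:sat}~(ii).
Inequality \eqref{eq:main} also gives
\begin{equation}\label{eq:size}
  |L|\leq|S|\leq40r(N)+20C\ll\log^*N.
\end{equation}

Let $m$ be occupied, with offset $i$. We know that $i\leq X/1000$, so
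we can take $u=i$ in \eqref{eq:single}. Thus $D(i)$ contains at most
$|L|$ integers coprime to $m$. Cutting $D(i)$ into pieces, we see that
\begin{equation}\label{eq:allsat}
  m\text{ is $\eta$-saturated for every }
  \eta\leq\frac{1}{1000(|L|+2)}.
\end{equation}
By \ref{F:iw} and \eqref{eq:size}, $i\ll(\log N)^2\log^*N$.

Since $A$ is optimal, every element of $L$ conflicts with an element
of $S$. If their cores are $n$ and $m$, then $mn>X^2$ by
Lemma~\ref{le:conflict}~(i), so $0\leq X-n<m-X$. This proves (ii).

\subsubsection*{Part (iii): reduction to a bounded window}

For an integer $T\geq1$, let $R_T(N)$ be the maximum of $|A|-|B|$ over
the $N$-admissible sets $A$ whose cores are all at most $M+T$. Clearly
$0\leq R_T(N)\leq2T+2$. We claim that for each $\xi>0$ there is a $T$
such that, for every $z\geq1$,
\begin{equation}\label{eq:approx}
  \{N\in\NN_z:R(N)\neq R_T(N)\}
  \text{ has relative upper density }\leq\xi\text{ in }\NN_z.
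\end{equation}

By Lemma~\ref{le:rare}, choose an integer $T_1$ so that
$Z(\eta_0,T_1)$ has relative upper density at most $\xi/2$ in every
$\NN_z$. Outside this set $r(N)\leq T_1$. So by \eqref{eq:size} and
\eqref{eq:allsat}, all occupied integers of an optimal set are
$\eta$-saturated, for some $\eta$ depending only on $T_1$. Now choose
$T$ so that $Z(\eta,T)$ also has relative upper density at most
$\xi/2$ in every $\NN_z$. Outside these two sets, all occupied
integers are smaller than $M+T$, and $R(N)=R_T(N)$. This proves
\eqref{eq:approx}.

Next we describe $R_T(N)$ for fixed $T$ and large $N$. For
$0\leq a\leq T$ and $1\leq b<M$,
\begin{equation}\label{eq:product}
  (M+a)(M-b)-X^2=M(a-b+2\theta)-ab-\theta^2.
\end{equation}
Discard the $N$ for which $\theta$ is within $M^{-1/2}$ of $0$ or of
$\frac12$; they have density zero. Then \eqref{eq:product} is positive
exactly when
\begin{equation}\label{eq:pattern}
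  b\leq a\quad(\text{if }\theta<\tfrac12),\qquad
  b\leq a+1\quad(\text{if }\theta>\tfrac12).
\end{equation}
So by Lemma~\ref{le:conflict}~(i), only cores in $[M-T-1,M+T]$ take
part in conflicts. The parity and the pairwise coprimality of these
cores are determined by $M$ modulo $P(2T+1)$. Hence $R_T(N)$ depends
only on this residue class and on the sign of $\theta-\frac12$.

By equidistribution, each set $\{N:R_T(N)=k\}$ has a density. Taking
$z=1$ in \eqref{eq:approx} and letting $\xi\to0$, we find that the
densities $\delta_k$ exist and have sum $1$. Lemma~\ref{le:constr}
then shows that infinitely many of them are positive.

\subsubsection*{Part (iii): the density $\delta_0$}

Take $a=0$ in \eqref{eq:product}. If $\theta<\frac12$, then $2M$
conflicts with no element of $B$, and $R(N)\geq1$. If $M$ is odd, then
$M$ and $2M$ conflict with no element of $B$ other than $2(M-1)$, and
again $R(N)\geq1$. Therefore $\delta_0\leq\frac14$.

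For the lower bound, take $T$ as in \eqref{eq:approx} with
$\xi=\frac14$, and $z=2T+1$. Let $N\in\NN_z$ be large and not
discarded, with $\theta>\frac12$. These $N$ have relative density
$\frac12$ in $\NN_z$, so it is enough to show that $R_T(N)=0$.

Let $0\leq a\leq T$ and $1\leq b\leq a+1$. A prime dividing $M+a$ and
$M-b$ divides $a+b\leq z$. It therefore divides $M$, and so it divides
$a$ and $b$. Thus $M+a$ and $M-b$ are coprime whenever $a$ and $b$
are. Let $A$ be $N$-admissible with cores at most $M+T$. Recalling
that $M$ is even, define a map on $S$ by
\[
  \begin{array}{rcll}
    2(M+a)&\mapsto&M-a-1&(a\text{ even}),\\
    M+a&\mapsto&2(M-a-1)&(a\text{ odd}),\\
    2(M+a)&\mapsto&2\big(M-\max(a-2,1)\big)&(a\text{ odd}).
  \end{array}
\]
By \eqref{eq:pattern} and Lemma~\ref{le:conflict}~(i), each element
conflicts with its image, so the images lie in $L$. The images in the
three lines are respectively odd, divisible by $4$, and congruent to
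$2$ modulo $4$. The only possible collision is between $2(M+1)$ and
$2(M+3)$, and these conflict, so they are not both in $A$. The map is
therefore injective and $|A|\leq|B|$. Hence $R_T(N)=0$, and
$\delta_0\geq1/(4P(z))>0$. \qed

\begin{thebibliography}{99}

\bibitem{Bloom} T. F. Bloom, \textit{Erdős Problem \#441},
  \texttt{www.erdosproblems.com/441}.

\bibitem{BP} T. Bohman and F. Peng, \textit{Coprime mappings and
    lonely runners}, Mathematika 68 (2022), 784--804.

\bibitem{Chen} Y.-G. Chen, \textit{Sequences with bounded l.c.m.\ of
    each pair of terms}, Acta Arith. 84 (1998), 71--95.

\bibitem{ChenDai} Y.-G. Chen and L.-X. Dai, \textit{Sequences with
    bounded l.c.m.\ of each pair of terms, III}, Acta Arith. 128
  (2007), 125--133.

\bibitem{Choi1} S. L. G. Choi, \textit{The largest subset in $[1,n]$
    whose integers have pairwise l.c.m.\ not exceeding $n$},
  Mathematika 19 (1972), 221--230.

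\bibitem{Choi2} S. L. G. Choi, \textit{The largest subset in $[1,n]$
    whose integers have pairwise l.c.m.\ not exceeding $n$, II}, Acta
  Arith. 29 (1976), 105--111.

\bibitem{DaiChen} L.-X. Dai and Y.-G. Chen, \textit{Sequences with
    bounded l.c.m.\ of each pair of terms II}, Acta Arith. 124 (2006),
  315--326.

\bibitem{Erdos51} P. Erdős, \textit{Problem}, Mat. Lapok 2 (1951),
  233.

\bibitem{Erdos65} P. Erdős, \textit{Extremal problems in number
    theory}, Proc. Sympos. Pure Math. VIII, Amer. Math. Soc., 1965.

\bibitem{GKM} A. Granville, D. Koukoulopoulos and K. Matomäki,
  \textit{When the sieve works}, Duke Math. J. 164 (2015), 1935--1969.

\bibitem{Guy} R. K. Guy, \textit{Unsolved Problems in Number Theory},
  3rd ed., Springer, 2004.

\bibitem{HR} H. Halberstam and H.-E. Richert, \textit{Sieve Methods},
  Academic Press, 1974.

\bibitem{Iwaniec} H. Iwaniec, \textit{On the problem of Jacobsthal},
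  Demonstratio Math. 11 (1978), 225--231.

\bibitem{PS} C. Pomerance and J. L. Selfridge, \textit{Proof of
    D. J. Newman's coprime mapping conjecture}, Mathematika 27 (1980),
  69--83.

\end{thebibliography}

\end{document}
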